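\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Speh}{\operatorname{Speh}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}

\title[Period implies relevance]{A short proof that period implies relevance for Archimedean general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

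\begin{document}

\begin{abstract}
Let $\pi$ and $\sigma$ be irreducible unitary representations of $\GL_{n+1}(F)$ and $\GL_n(F)$, where $F$ is Archimedean. C.~Chen and R.~Chen proved that if $\sigma$ is a quotient of $\pi$, then the two are relevant, as predicted by the non-tempered Gan--Gross--Prasad conjecture. We give a simpler proof, which uses no annihilator varieties, no models of higher corank and no homological vanishing. It rests on one convergent integral and on the two orbits of a parabolic subgroup on $F^n$. It also gives an inequality between Langlands parameters that holds for all irreducible representations, unitary or not.
\end{abstract}

\maketitle

\section{Problem and set up}

Let $F$ be $\R$ or $\C$, put $G_n=\GL_n(F)$, and embed $G_n$ in the upper left corner of $G_{n+1}$. The Rankin--Selberg branching problem asks for which irreducible representations $\pi$ of $G_{n+1}$ and $\sigma$ of $G_n$ the space
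\[
\Hom_{G_n}(\pi,\sigma)
\]
is non-zero. Its dimension never exceeds one \cite{AG,SZ}, and it equals one for generic pairs \cite{Jac}.

For representations of Arthur type, Gan, Gross and Prasad \cite[Conj.~5.1]{GGP} predicted that the answer is a condition on A-parameters, which they called relevance. Over $p$-adic fields, M.~Gurevich \cite{Gur} obtained one implication and Chan \cite{Chan1} obtained both. Chan \cite{Chan3} then treated arbitrary irreducible representations, and Pattanayak \cite{Pat} made that criterion explicit for unitary ones.

Over Archimedean fields, Gourevitch, Sayag and Karshon \cite[Thm.~E]{GSK} found a necessary condition on annihilator varieties. Building on it, C.~Chen and R.~Chen extended relevance to the whole unitary dual (see Definition \ref{D:rel}) and proved the following theorem \cite[Thm.~1.1]{CC}.

\begin{Thm}\label{T:main}
Let $\pi$ and $\sigma$ be irreducible unitary representations of $G_{n+1}$ and $G_n$. If $\Hom_{G_n}(\pi,\sigma)\neq0$, then $\pi$ and $\sigma$ are relevant.
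\end{Thm}

The aim of this paper is a simpler proof of Theorem \ref{T:main}. We deduce it from a statement in which unitarity plays no part. Call an irreducible essentially square-integrable representation a \emph{segment}. Write $m(\Delta;\pi)$ for the multiplicity of the segment $\Delta$ in the Langlands data of $\pi$, and put $\nu=|\det|$.

\begin{Thm}\label{T:ineq}
Let $\pi$ and $\sigma$ be any irreducible representations of $G_{n+1}$ and $G_n$ with $\Hom_{G_n}(\pi,\sigma)\neq0$. Then for every segment $\Delta$,
\begin{equation}\label{E:ineq}
\begin{aligned}
m(\Delta;\sigma)&\geq\min\left\{m(\Delta\nu^{1/2};\pi),\ m(\Delta\nu^{-1/2};\pi)\right\},\\
m(\Delta;\pi)&\geq\min\left\{m(\Delta\nu^{1/2};\sigma),\ m(\Delta\nu^{-1/2};\sigma)\right\}.
\end{aligned}
\end{equation}
\end{Thm}

As in \cite{CC}, one can combine Theorem \ref{T:main} with the converse implication, which is due to Boisseau \cite{Boi} and is not reproved here.

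\begin{Cor}
For $\pi$ and $\sigma$ of Arthur type, $\Hom_{G_n}(\pi,\sigma)\neq0$ exactly when $\pi$ and $\sigma$ are relevant.
\end{Cor}

The proof of Theorem \ref{T:ineq} has two steps. First we discard segments of large exponent, one at a time, until $\Delta\nu^{1/2}$ is the only segment of largest exponent. At the corresponding point, \cite{CC} passes to models of higher corank and applies the theorems of \cite{GSK} and \cite{GS} on annihilator varieties. We instead pair copies of $\Delta\nu^{1/2}$ with copies of $\Delta\nu^{-1/2}$. This puts characters $\chi\circ\det$ of $G_2$ into the inducing data, and to these we apply the orbit analysis already used in the first step. Each such character leaves a trace in a Jacquet module of the other representation, \emph{whichever} orbit carries the functional. Counting these traces gives \eqref{E:ineq}.

We only ever need non-vanishing, never an isomorphism of Hom spaces. So a convergent integral can replace the vanishing of Schwartz homology used in \cite{CC}, and ordinary Frobenius reciprocity can replace second adjointness. We quote only Frobenius reciprocity, the basic Casselman--Wallach theory, the Langlands and Vogan classifications, the irreducibility criterion for a product of two segments, and the Sahi--Stein model of Speh representations.

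Several ideas come from earlier work. The first step is a one-sided version of the reduction in \cite[\S5.1]{CC}. Trading an extreme segment for auxiliary data, and exchanging the two representations, goes back to \cite{MW,CSa,Chan1,Chan2,CS15}; see also \cite{WZ} for Archimedean fields. Integrals like that of Lemma \ref{L:add} are used to change corank in \cite{JSZ}. Lemma \ref{L:exp} is a variant of \cite[Lem.~2.5]{CC}, and our treatment of the discrete series of $\GL_2(\R)$ follows the idea of \cite[Lem.~4.2]{CC}. Lemma \ref{L:comb} reformulates one direction of \cite[Lem.~3.3]{CC}. All these lemmas are proved below, and no result of \cite{CC} is used. To our knowledge, the counting argument (Lemma \ref{L:count}) and Theorem \ref{T:ineq} are new.

Section \ref{S:prep} collects the preliminaries and proves a bound on exponents. Section \ref{S:vogan} recalls relevance and shows that \eqref{E:ineq} implies it. Section \ref{S:orbit} contains the integral and the orbit analysis. Section \ref{S:proof} proves the two theorems.

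\subsection*{Notations}
Representations are smooth nuclear Fr\'echet representations of moderate growth. Irreducible and finite length representations are Casselman--Wallach representations. Maps and functionals are continuous, and tensor products are completed. The group $G_0$ is trivial.

We write $P_{n_1,\dots,n_r}$ for the block upper triangular parabolic subgroup, $\times$ for normalized induction from it, and $\pi^{\times k}$ for a product of $k$ copies of $\pi$. For a Lie group $H$, put $\delta_H(h)=|\det\operatorname{Ad}(h)|$, the determinant being taken on the real Lie algebra of $H$. The absolute value of $F$ is the normalized one. A \emph{monomial} is a character $t\mapsto t^i\bar t^{\,j}$ of $G_1$ with $i,j\in\Z_{\geq0}$.

The Weil representation $\omega_n$ is the Schwartz space of row vectors $v\in F^n$, with the action
\[
(g\varphi)(v)=\nu(g)^{1/2}\varphi(vg).
\]
Fourier transform identifies it with the Schwartz space of column vectors, with the action $(g\varphi)(v)=\nu(g)^{-1/2}\varphi(g^{-1}v)$.

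\section{Preparations for the proof}\label{S:prep}

\subsection{Langlands classification and a bound on exponents}
The segments are the characters of $G_1$ and, when $F=\R$, the representations $\Delta(a,b)$ of $G_2$. Here $a,b\in\C$ and $m=b-a$ is a positive integer, and $\Delta(a,b)$ is the quotient of
\[
\chi_-\times\chi_+,\qquad \chi_-=|\cdot|^a,\quad \chi_+=|\cdot|^b\sgn^{m+1},
\]
by its $m$-dimensional subrepresentation. Its infinitesimal character is $\{a,b\}$.

The \emph{exponent} $e(\Delta)$ of a segment is the real number for which $\Delta\nu^{-e(\Delta)}$ is unitary. Thus $e(\Delta(a,b))=\re(a+b)/2$, and monomials have non-negative exponent. We use two standard facts.

\begin{itemize}
\item[(L1)] Let $\mm=\Delta_1+\dots+\Delta_r$ be a multiset of segments, ordered so that $e(\Delta_1)\geq\dots\geq e(\Delta_r)$. The standard module $I(\mm)=\Delta_1\times\dots\times\Delta_r$ has a unique irreducible quotient $L(\mm)$. It occurs in $I(\mm)$ once, and it is the unique irreducible subrepresentation of $\Delta_r\times\dots\times\Delta_1$. Every irreducible $\pi$ is $L(\mm)$ for a unique $\mm=\mm(\pi)$. See \cite[Ch.~IV]{BW} and \cite{Tad}.

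\item[(L2)] If $|e(\Delta)-e(\Delta')|<1$, then $\Delta\times\Delta'$ is irreducible, hence isomorphic to $\Delta'\times\Delta$. For fixed $\Delta$, the same holds with $\Delta'=|\cdot|^s$ for all but countably many $s\in\C$. See \cite[Thms.~5.11, 6.2]{JL} and \cite[Thm.~10b]{Moe}.
\end{itemize}

Let $e(\pi)$ be the largest exponent of a segment in $\mm(\pi)$.

\begin{Lem}\label{L:generic}
Let $\pi$ be irreducible. There are characters $\xi=|\cdot|^s$, with $\re s$ as negative as we like, such that $\pi\times\xi\simeq L(\mm(\pi)+\xi)$.
\end{Lem}

\begin{proof}
Write $\mm(\pi)=\Delta_1+\dots+\Delta_r$ as in (L1). By (L2), we can choose $\xi$ with $e(\xi)<e(\Delta_r)$ which commutes with every $\Delta_i$. Then $\pi\times\xi$ is a quotient of $I(\mm(\pi)+\xi)$, and it embeds in
\[
\Delta_r\times\dots\times\Delta_1\times\xi\simeq\xi\times\Delta_r\times\dots\times\Delta_1.
\]
So $L(\mm(\pi)+\xi)$ is both its unique irreducible quotient and its unique irreducible subrepresentation. As it occurs only once, it is all of $\pi\times\xi$.
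\end{proof}

Parabolic induction is exact. So if an irreducible $\sigma$ is a quotient of $A\times E\times B$, with all factors of finite length, then it is a quotient of $A\times\tau\times B$ for some irreducible subquotient $\tau$ of $E$. It is then also a quotient of $A\times I(\mm(\tau))\times B$. We call this \emph{standardizing} the factor $E$.

\begin{Lem}\label{L:exp}
Let $\sigma$ be an irreducible quotient of $\Delta_1\times\dots\times\Delta_r$, where $\Delta_i$ is a segment of $G_{n_i}$ and the order is arbitrary. Let $1\leq p\leq r$.
\begin{enumerate}
\item We have $\sum_{i\leq p}n_ie(\Delta_i)\leq e(\sigma)\sum_{i\leq p}n_i$.
\item If $e(\Delta_i)\geq e(\sigma)$ for all $i\leq p$, then these exponents equal $e(\sigma)$, and $\Delta_1+\dots+\Delta_p$ is contained in $\mm(\sigma)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Attach to the product the vector that lists each $e(\Delta_i)$ $n_i$ times. If $e(\Delta_i)<e(\Delta_{i+1})$ for some $i$, standardize the factor $\Delta_i\times\Delta_{i+1}$. This replaces a non-decreasing, non-constant piece of the vector by a non-increasing piece. The two pieces have the same sum, because the central character is unchanged. Hence no partial sum of the vector decreases, and at least one increases.

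All the products obtained in this way have the infinitesimal character of $\sigma$, so there are only finitely many. The process therefore stops, and by (L1) it stops at $I(\mm(\sigma))$. For that product, the sum of the first $N$ entries is at most $Ne(\sigma)$ for every $N$.

(2) The first assertion follows from (1). If $p<r$, standardize $\Delta_{p+1}\times\dots\times\Delta_r$ and apply (1) with $p+1$ in place of $p$. This shows that the first segment of the new tail has exponent at most $e(\sigma)$. So the whole product is now a standard module, and by (L1) its multiset is $\mm(\sigma)$.
\end{proof}

\subsection{Frobenius reciprocity and Jacquet modules}
Call a functional $\beta$ on a representation of $H$ \emph{balanced} if $\beta(hv)=\delta_H(h)^{1/2}\beta(v)$. For unimodular $H$ this means invariant.

Let $H\subset G$ be real linear algebraic groups. The normalized Schwartz induction $\ind_H^G\rho$ is the space of Schwartz sections of the bundle on $H\backslash G$ attached to $\rho\otimes(\delta_H/\delta_G)^{1/2}$. For a parabolic subgroup it is the usual normalized induction. Frobenius reciprocity \cite[Thm.~6.8 and \S7]{CS21} takes the following form.

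\begin{Prop}\label{P:Frob}
Let $\rho$ and $\Pi$ be representations of $H$ and $G$. Then $(\ind_H^G\rho)\otimes\Pi$ has a non-zero $G$-balanced functional if and only if $\rho\otimes\Pi$ has a non-zero $H$-balanced functional.
\end{Prop}

Let $\Pi$ be a representation of $G_n$, and let $\eta=(\eta_1,\dots,\eta_p)$ be a sequence of characters of $G_1$. Write
\[
Q=P_{1,\dots,1,n-p}=(G_1^p\times G_{n-p})N,
\]
with $N$ the unipotent radical. Define $\Pi[\eta]$ to be the largest Hausdorff quotient of $\Pi\otimes\eta\otimes\delta_Q^{-1/2}$ on which $G_1^pN$ acts trivially. It is a representation of $G_{n-p}$, and $\Pi[\eta][\eta']=\Pi[\eta,\eta']$. By definition, the $Q$-balanced functionals on $(\eta\boxtimes\rho)\otimes\Pi$ are the $G_{n-p}$-invariant functionals on $\rho\otimes\Pi[\eta]$. We never need $\Pi[\eta]$ to have finite length.

\begin{Lem}\label{L:Jac}
Let $\sigma$ be irreducible, and suppose that $\sigma^\vee[\eta_1,\dots,\eta_p]\neq0$. Then $\sigma$ is a quotient of $\eta_1\times\dots\times\eta_p\times\sigma'$ for some irreducible $\sigma'$. In particular, the mean of the $e(\eta_i)$ is at most $e(\sigma)$.
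\end{Lem}

\begin{proof}
The Harish-Chandra module $V$ of $\sigma^\vee$ has dense, hence non-zero, image in $\sigma^\vee[\eta]$. Up to the twist by $\eta\delta_Q^{-1/2}$, this image is a quotient of $V/\mathfrak nV$, which is a Harish-Chandra module of finite length for the Levi subgroup \cite[Ch.~4]{Wal}. So the image has an irreducible quotient, which we write as the Harish-Chandra module of $\sigma'^\vee$. By Casselman's form of Frobenius reciprocity, $V$ embeds in $\eta_1^{-1}\times\dots\times\eta_p^{-1}\times\sigma'^\vee$. Now dualize and apply the Casselman--Wallach theorem \cite[Ch.~11]{Wal}. The last assertion follows from Lemma \ref{L:exp}(1), after standardizing $\sigma'$.
\end{proof}

\section{Vogan's classification}\label{S:vogan}

\subsection{Building blocks}
A \emph{block} is a triple $(\delta,s,d)$, where $\delta$ is a unitary segment, $0\leq s<1/2$, and $d$ is a positive integer. For $s=0$ it stands for
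\[
\Speh(\delta,d)=L\left(\delta\nu^{\frac{d-1}{2}}+\delta\nu^{\frac{d-3}{2}}+\dots+\delta\nu^{-\frac{d-1}{2}}\right).
\]
For $s>0$ it stands for $\Speh(\delta,d)\nu^s\times\Speh(\delta,d)\nu^{-s}$. The irreducible unitary representations are exactly the products of blocks, and the blocks are unique up to order. The multiset $\mm$ of such a product is the sum of the multisets of its twisted Speh factors. See \cite{Vog,Tad}.

For a segment $\Delta$, put $S(\Delta)=L(\Delta\nu^{1/2}+\Delta\nu^{-1/2})$. This is a twist of some $\Speh(\delta,2)$. We need two of its properties.

\begin{itemize}
\item[(S1)] We have $S(\Delta)^{\times k}\simeq L(k\Delta\nu^{1/2}+k\Delta\nu^{-1/2})$. Up to a twist, this is a case of the classification just recalled.

\item[(S2)] For a character $\chi$, we have $S(\chi)=\chi\circ\det_2$. The representation $S(\Delta(a,b))$ is a quotient of $(\chi_-\circ\det_2)\times(\chi_+\circ\det_2)$. This is the Sahi--Stein realization of Speh's representation as the image of a differential operator on a degenerate principal series; see \cite{SS} and \cite[\S2.2]{GSS}.
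\end{itemize}

\subsection{The relevance condition}
The following is \cite[Def.~3.1]{CC}. There the block $(\delta,s,d)$ is written $\mathcal L(\delta)\boxtimes S_d$ if $s=0$, and $\mathcal L(\delta,s)\boxtimes S_d$ if $s>0$.

\begin{Def}\label{D:rel}
Two irreducible unitary representations $\pi$ and $\sigma$ are \emph{relevant} if the blocks of $\sigma$ can be obtained as follows. Replace each block $(\delta,s,d)$ of $\pi$ by one of
\[
(\delta,s,d+1),\qquad(\delta,s,d-1),\qquad(\delta,\tfrac12-s,d),
\]
the last choice being allowed only if $s>0$. Then delete the triples with $d=0$, and add any number of blocks with $d=1$.
\end{Def}

\begin{Lem}\label{L:comb}
If irreducible unitary representations $\pi$ and $\sigma$ satisfy \eqref{E:ineq} for every segment $\Delta$, then they are relevant.
\end{Lem}

\begin{proof}
Call $h=s+(d-1)/2$ the \emph{height} of the block $(\delta,s,d)$. A block is determined by $\delta$ and $h$, and $d=1$ if and only if $h<1/2$. The multiset of the block consists of the segments
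\[
\delta\nu^y\qquad\text{with } y\in\pm h+\Z \text{ and } |y|\leq h,
\]
each taken once. If it contains $\delta\nu^y$ with $y\geq1/2$, then it contains $\delta\nu^{y-1}$. So \eqref{E:ineq} gives, for $y\geq1/2$,
\begin{equation}\label{E:unit}
m(\delta\nu^y;\pi)\leq m(\delta\nu^{y-1/2};\sigma),\qquad
m(\delta\nu^y;\sigma)\leq m(\delta\nu^{y-1/2};\pi).
\end{equation}

Fix $\delta$ and a set $C=\pm c+\Z$ with $c\in\R$. Let $h_1\geq h_2\geq\cdots$ be the heights of those blocks of $\pi$ that are built on $\delta$ and have height in $C$. Define $h'_1\geq h'_2\geq\cdots$ in the same way from $\sigma$ and the set $C+1/2$. As $\delta$ and $C$ vary, every block of $\pi$ and of $\sigma$ is listed exactly once. For $0\leq y\in C$ we have
\[
m(\delta\nu^y;\pi)=\#\{i: h_i\geq y\},
\]
and likewise for $\sigma$. Take $y=h_i$ in \eqref{E:unit}. We find that if $h_i\geq1/2$, then $h_i'$ exists and $h'_i\geq h_i-1/2$. The same holds with the two lists exchanged.

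Match the $i$-th blocks of the two lists whenever both exist. Then $|h_i-h_i'|\leq1/2$, and every unmatched block has $d=1$. Let $(\delta,s,d)$ be a matched block of $\pi$, of height $h$. The only elements of $C+1/2$ within distance $1/2$ of $h$ are $h\pm1/2$ and, if $s>0$, the number $(1/2-s)+(d-1)/2$. So the block is matched with one of the three triples in Definition \ref{D:rel}. The unmatched blocks of $\pi$ are those replaced by a triple with $d=0$, and the unmatched blocks of $\sigma$ are the added ones.
\end{proof}

\section{Orbit analysis and Fourier--Jacobi functionals}\label{S:orbit}

For representations $\pi$ and $\Pi$ of $G_n$, write
\[
\pi\bowtie\Pi
\]
if $\pi\otimes\Pi\otimes\omega_n$ has a non-zero $G_n$-invariant functional. This property passes from $\pi$ to any representation that surjects onto $\pi$.

The involution $\iota(g)={}^tg^{-1}$ carries an irreducible representation to its contragredient, as one sees from characters. It preserves $\omega_n$, by Fourier transform. Hence for irreducible $\pi$ and $\sigma$,
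\begin{equation}\label{E:sym}
\pi\bowtie\sigma^\vee\quad\Longleftrightarrow\quad\sigma\bowtie\pi^\vee.
\end{equation}

\subsection{Adding a character}
In the next lemma, $G_{n-1}$ may be embedded in $G_n$ by omitting any one coordinate, since these embeddings are conjugate.

\begin{Lem}\label{L:add}
Let $\pi$ be a finite length representation of $G_{n-1}$, and let $\Pi$ be a representation of $G_n$. Suppose that $\pi\otimes\Pi$ has a non-zero $G_{n-1}$-invariant functional $\ell$. Then $(\pi\times|\cdot|^s)\bowtie\Pi$ whenever $\re s$ is sufficiently negative.
\end{Lem}

\begin{proof}
We omit the last coordinate and use the column model of $\omega_n$. For a column vector $v$ with $v_n\neq0$, let $r(v)$ be the identity matrix with its last column replaced by $v$. These matrices form a group $R$, and $P=P_{n-1,1}=G_{n-1}\ltimes R$. Put
\[
\beta(u\otimes w\otimes\varphi)=\int_{F^n}\ell\left(u\otimes r(v)^{-1}w\right)\varphi(v)\,|v_n|^{-s-\frac n2}\,dv.
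\]
By moderate growth, there are continuous seminorms $q,q'$ and an integer $N$ with
\[
\left|\ell\left(u\otimes r(v)^{-1}w\right)\right|\leq q(u)\,q'(w)\,(1+\|v\|)^N\left(1+|v_n|^{-1}\right)^N.
\]
So for $\re s$ sufficiently negative the integral converges and $\beta$ is continuous. It is non-zero, as one sees by concentrating $\varphi$ near the last basis vector.

For $p\in G_{n-1}$ we have $r(v)^{-1}p=p\,r(p^{-1}v)^{-1}$. For $p\in R$ we have $r(v)^{-1}p=r(p^{-1}v)^{-1}$. Substituting $pv$ for $v$, we find that acting by $p$ on $\pi\otimes\Pi\otimes\omega_n$ multiplies $\beta$ by $\nu(p)^{1/2}$ in the first case, and by $\nu(p)^{-s-(n-1)/2}$ in the second. Thus $\beta$ is a $P$-balanced functional on $(\pi\boxtimes|\cdot|^s)\otimes\Pi\otimes\omega_n$. Apply Proposition \ref{P:Frob}.
\end{proof}

\subsection{Removing the first factor}
In the next statement, an assertion involving $\xi$ is meant for all $\xi=|\cdot|^s$ with $\re s$ sufficiently negative. An assertion involving $\mu,\mu'$ is meant for some monomials $\mu,\mu'$.

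\begin{Prop}\label{P:remove}
Let $\tau$ be one of the representations of $G_d$ listed below, let $\pi$ be a finite length representation of $G_{n-d}$, and let $\Pi$ be a representation of $G_n$. Suppose that $(\tau\times\pi)\bowtie\Pi$.
\begin{itemize}
\item[(a)] If $\tau=\chi$ is a character of $G_1$, then
\[
(\pi\times\xi)\bowtie\Pi\qquad\text{or}\qquad\pi\bowtie\Pi[\chi\nu^{1/2}\mu].
\]
\item[(b)] If $\tau=\chi\circ\det_2$, then
\[
(\pi\times\xi)\bowtie\Pi[\chi]\qquad\text{or}\qquad\pi\bowtie\Pi[\chi\nu\mu,\chi\mu'].
\]
\item[(c)] If $F=\R$ and $\tau=\Delta(a,b)$, then $(\chi_+\times\pi\times\xi)\bowtie\Pi$, or
\[
\Pi[\chi_+\nu^{1/2}\mu\sgn]\neq0,\qquad\text{or}\qquad\pi\bowtie\Pi[\chi_-\nu^{1/2}\mu,\chi_+\nu^{1/2}\mu'].
\]
\end{itemize}
\end{Prop}

\begin{proof}
Put $P=P_{d,n-d}$. Proposition \ref{P:Frob} gives a non-zero $P$-balanced functional $\beta$ on $(\tau\boxtimes\pi)\otimes\Pi\otimes\omega_n$. Write row vectors as $v=(v',v'')\in F^d\times F^{n-d}$. The group $P$ acts by
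\[
(v',v'')\begin{pmatrix}A&B\\0&g\end{pmatrix}=(v'A,\ v'B+v''g),
\]
with the two orbits $\{v'=0\}$ and $\{v'\neq0\}$. Let $\omega^j\subset\omega_n$ consist of the functions that vanish to order at least $j$ along $v'=0$, and put $\omega^\infty=\bigcap_j\omega^j$. We say that $\beta$ vanishes on a subspace of one tensor factor if it vanishes whenever that argument lies in the subspace.

\medskip
$\bullet$ \emph{The closed orbit: $\beta$ vanishes on $\omega^\infty$.} The functional $\beta$ is bounded by a seminorm that involves only finitely many derivatives of $\varphi\in\omega_n$. For $j$ large, cutting off near $v'=0$ shows that $\omega^\infty$ is dense in $\omega^j$ for this seminorm. So $\beta$ vanishes on $\omega^j$ for large $j$. It therefore induces a non-zero balanced functional in which $\omega_n$ is replaced by some graded piece
\[
\omega^j/\omega^{j+1}\simeq(\nu^{1/2}\otimes\Pol^j)\boxtimes\omega_{n-d}.
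\]
Here $\Pol^j$ is the space of homogeneous polynomials of degree $j$ in $v'$ and $\bar v'$, and the unipotent radical of $P$ acts trivially.

In the three cases, $\tau$ is a quotient of $\chi_1\times\dots\times\chi_d$, namely of
\[
\chi,\qquad\chi\nu^{1/2}\times\chi\nu^{-1/2},\qquad\chi_-\times\chi_+.
\]
Pull the functional back, and apply Proposition \ref{P:Frob} to $P_{1,\dots,1,n-d}\subset P$. The upper triangular subgroup of $G_d$ preserves a flag in $\Pol^j$, and acts on its graded pieces by monomials in the diagonal entries. Passing to the first step of this flag on which the functional is non-zero, we get
\[
\pi\bowtie\Pi[\chi_1\nu^{1/2}\mu_1,\dots,\chi_d\nu^{1/2}\mu_d]
\]
for some monomials $\mu_i$. This is the last alternative in each of (a), (b) and (c).

\medskip
$\bullet$ \emph{The open orbit: $\beta$ does not vanish on $\omega^\infty$.} Let $H\subset P$ be the stabilizer of the $d$-th basis vector. The space $\omega^\infty$ consists of the Schwartz half-densities on $H\backslash P$, so it is $\ind_H^P\C$. Proposition \ref{P:Frob} gives a non-zero $H$-balanced functional $\gamma$ on $(\tau\boxtimes\pi)\otimes\Pi$.

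In case (a) we have $H=\diag(1,G_{n-1})$, and Lemma \ref{L:add} gives $(\pi\times\xi)\bowtie\Pi$.

In cases (b) and (c), the group $H$ consists of the matrices
\[
h=\begin{pmatrix}t&y&z\\0&1&0\\0&0&g\end{pmatrix},\qquad t\in F^\times,\quad y\in F,\quad z\in F^{n-2},\quad g\in G_{n-2}.
\]
It lies in $P_{1,n-1}$ and contains both $G_1$ and the unipotent radical of $P_{1,n-1}$. Moreover $\delta_H(h)=|t|^{n-1}\nu(g)^{-1}=\delta_{P_{1,n-1}}(h)$. Hence, for a character $\eta$ of $G_1$:
\begin{itemize}
\item[$(*)$] the $H$-balanced functionals on $\eta(t)\otimes\pi\otimes\Pi$ are the $G_{n-2}$-invariant functionals on $\pi\otimes\Pi[\eta]$.
\end{itemize}
In case (b), $H$ acts on $\tau$ by $\chi(t)$. So $(*)$ and Lemma \ref{L:add} give $(\pi\times\xi)\bowtie\Pi[\chi]$.

There remains case (c). Put $m=b-a$. Realize $I=\chi_-\times\chi_+$ on the smooth functions $\phi$ on $\R^2\setminus\{0\}$ with $\phi(\lambda v)=\lambda^{m-1}\phi(v)$ for $\lambda\in\R^\times$. An element $A\in G_2$ acts by
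\[
(A\phi)(v)=\chi_-(\det A)\,\nu(A)^{1/2}\phi(vA).
\]
The kernel of $I\to\tau$ is the space $E$ of polynomials in $I$. Pull $\gamma$ back to $I$, so that it vanishes on $E$. Let $I^j$ consist of the $\phi$ for which $u\mapsto\phi(u,1)$ vanishes to order at least $j$ at $u=0$, and put $I^\infty=\bigcap_jI^j$. These subspaces are $H$-stable.

Suppose first that $\gamma$ vanishes on $I^\infty$. As above, there is a $j$ such that $\gamma$ vanishes on $I^{j+1}$ but not on $I^j$. Since $I=E+I^m$, we must have $j\geq m$. The group $H$ acts on the line $I^j/I^{j+1}$ by
\[
\chi_-(t)|t|^{1/2}t^j=\chi_+(t)|t|^{1/2}t^{j-m}\sgn(t).
\]
By $(*)$, this gives the second alternative in (c).

Suppose finally that $\gamma$ does not vanish on $I^\infty$. The map $\phi\mapsto\phi(1,\cdot)$ identifies $I^\infty$ with the Schwartz space of $\R$, on which
\[
(h\phi)(1,u)=\chi_+(t)|t|^{-1/2}\phi\left(1,(u+y)/t\right).
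\]
Thus $I^\infty\simeq\ind_{H'}^H\chi_+$, where $H'\subset H$ is defined by $y=0$. Now $H'$ is the parabolic subgroup $P_{1,n-2}$ of the copy of $G_{n-1}$ that omits the second coordinate. Apply Proposition \ref{P:Frob} to $H'\subset H$ and then to $H'\subset G_{n-1}$. We obtain a non-zero $G_{n-1}$-invariant functional on $(\chi_+\times\pi)\otimes\Pi$. Lemma \ref{L:add} gives the first alternative in (c).
\end{proof}

\section{Proof of the main theorem}\label{S:proof}

\subsection{Reduction step: discarding the largest segment}

\begin{Lem}\label{L:discard}
Let $\pi$ and $\sigma$ be irreducible with $\pi\bowtie\sigma^\vee$, and let $\Delta\in\mm(\pi)$ satisfy
\[
e(\Delta)=e(\pi)>e(\sigma)-\tfrac12.
\]
Then there is an irreducible $\pi^\flat$ with $\pi^\flat\bowtie\sigma^\vee$, whose multiset is obtained from $\mm(\pi)$ by replacing one copy of $\Delta$ by one or two characters. Their exponents can be taken as negative as we like.
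\end{Lem}

\begin{proof}
Put $\pi'=L(\mm(\pi)-\Delta)$. Then $\Delta\times\pi'$ is a non-zero quotient of $I(\mm(\pi))$, so it surjects onto $\pi$. Hence $(\Delta\times\pi')\bowtie\sigma^\vee$. Apply part (a) or (c) of Proposition \ref{P:remove}. Every alternative except the first gives $\sigma^\vee[\eta]\neq0$ for a sequence $\eta$ of mean exponent at least $e(\Delta)+1/2>e(\sigma)$. This is excluded by Lemma \ref{L:Jac}.

If $\Delta$ is a character, we get $(\pi'\times\xi)\bowtie\sigma^\vee$. Otherwise we get $(\chi_+\times\pi'\times\xi)\bowtie\sigma^\vee$. Since $e(\chi_+)>e(\Delta)$, the same argument with part (a) then gives $(\pi'\times\xi\times\xi')\bowtie\sigma^\vee$. Choose $\xi$, and then $\xi'$, as in Lemma \ref{L:generic}.
\end{proof}

\subsection{Counting step: information from Jacquet modules}

\begin{Lem}\label{L:count}
Let $\sigma$ be irreducible, and let $\Delta$ be a segment with $e(\Delta)\geq e(\sigma)$. Suppose that $(S(\Delta)^{\times k}\times\pi')\bowtie\sigma^\vee$ for some $k\geq1$ and some $\pi'$ of finite length. Then $m(\Delta;\sigma)\geq k$.
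\end{Lem}

\begin{proof}
By (S2), we may replace $S(\Delta)^{\times k}$ by a product of characters $\chi\circ\det_2$. If $\Delta$ is a character, there are $k$ factors, all with $\chi=\Delta$. If $\Delta=\Delta(a,b)$, there are $k$ factors with $\chi=\chi_-$ and $k$ with $\chi=\chi_+$.

Remove these factors one after another by Proposition \ref{P:remove}(b). The characters $\xi$ that appear are added at the right-hand end, so they do not interfere. We end with $\sigma^\vee[\eta_1,\dots,\eta_p]\neq0$, where each factor $\chi\circ\det_2$ has contributed to the sequence $\eta$ either
\begin{equation}\label{E:trace}
(\chi)\qquad\text{or}\qquad(\chi\nu\mu,\ \chi\mu')
\end{equation}
for some monomials $\mu,\mu'$. By Lemma \ref{L:Jac}, $\sigma$ is a quotient of $\eta_1\times\dots\times\eta_p\times I(\mm(\sigma'))$ for some irreducible $\sigma'$.

\medskip
$\bullet$ \emph{Case 1: $\Delta$ is a character.} Every $\eta_i$ has exponent at least $e(\Delta)\geq e(\sigma)$. By Lemma \ref{L:exp}(2), all these exponents are equal, so the second type in \eqref{E:trace} does not occur. Thus $\eta$ consists of $k$ copies of $\Delta$, and the same lemma gives $m(\Delta;\sigma)\geq k$.

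\medskip
$\bullet$ \emph{Case 2: $\Delta=\Delta(a,b)$.} Standardize $\eta_1\times\dots\times\eta_p$. We obtain an irreducible subquotient $\tau$ of this product such that $\sigma$ is a quotient of $I(\mm(\tau))\times I(\mm(\sigma'))$. Lemma \ref{L:exp}(1), applied to the first segment, gives
\begin{equation}\label{E:tau}
e(\tau)\leq e(\sigma)\leq e(\Delta)=\tfrac12\re(a+b).
\end{equation}
By \eqref{E:trace}, every entry of the infinitesimal character of $\tau$ lies in $a+\Z_{\geq0}$, and at least $k$ entries lie in $b+\Z_{\geq0}$.

The segments of $\mm(\tau)$ share out these entries. Consider a segment that carries an entry $b'\in b+\Z_{\geq0}$. It is not a character, because $\re b'>e(\Delta)$ would contradict \eqref{E:tau}. So it has a second entry $a'\in a+\Z_{\geq0}$, and its exponent is $\frac12\re(a'+b')$. Now \eqref{E:tau} forces $a'=a$ and $b'=b$. The segment is therefore $\Delta$, and it carries just one entry in $b+\Z_{\geq0}$.

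Hence $\mm(\tau)$ contains at least $k$ copies of $\Delta$. By \eqref{E:tau} they have the largest exponent in $\mm(\tau)$, so we may place them first in $I(\mm(\tau))$. Lemma \ref{L:exp}(2) gives $m(\Delta;\sigma)\geq k$.
\end{proof}

\subsection{End of the proof}

\begin{Prop}\label{P:FJ}
Let $\pi$ and $\sigma$ be irreducible with $\pi\bowtie\sigma^\vee$. Then \eqref{E:ineq} holds for every segment $\Delta$.
\end{Prop}

\begin{proof}
By \eqref{E:sym}, it suffices to prove the first inequality. Let $k$ be its right-hand side, which we may assume positive, and put $x=e(\Delta)$. Consider all irreducible pairs with $\pi\bowtie\sigma^\vee$ which have $m(\Delta\nu^{\pm1/2};\pi)\geq k$ and the given value of $m(\Delta;\sigma)$. Choose one for which $\mm(\pi)+\mm(\sigma)$ has the fewest segments of exponent greater than $x$. When we use Lemma \ref{L:discard}, we take the new characters to have exponent less than $x-1/2$. Note that $e(\pi)\geq x+1/2$.

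Suppose that $e(\sigma)>e(\pi)-1/2$. Then $e(\sigma)>x$. By \eqref{E:sym} and Lemma \ref{L:discard}, we could discard from $\sigma$ a segment of exponent $e(\sigma)$, contrary to minimality. Hence
\[
e(\sigma)\leq e(\pi)-\tfrac12.
\]
Lemma \ref{L:discard} now applies to every segment of $\pi$ of exponent $e(\pi)$. By minimality, these segments must be exactly $k$ copies of $\Delta\nu^{1/2}$. Therefore $e(\sigma)\leq x$, and
\[
\mm(\pi)=k\Delta\nu^{1/2}+k\Delta\nu^{-1/2}+\mm',
\]
where all exponents in $\mm'$ are less than $x+1/2$.

By (L2), $\Delta\nu^{-1/2}$ commutes with the segments of $\mm'$ whose exponent lies in $[x-1/2,x+1/2)$. So
\[
I(\mm(\pi))\simeq(\Delta\nu^{1/2})^{\times k}\times(\Delta\nu^{-1/2})^{\times k}\times I(\mm').
\]
By (S1), this standard module has the non-zero quotient $S(\Delta)^{\times k}\times I(\mm')$, which must surject onto $\pi$. Thus $(S(\Delta)^{\times k}\times I(\mm'))\bowtie\sigma^\vee$, and Lemma \ref{L:count} gives $m(\Delta;\sigma)\geq k$.
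\end{proof}

\begin{proof}[Proof of Theorems \ref{T:ineq} and \ref{T:main}]
A non-zero element of $\Hom_{G_n}(\pi,\sigma)$ gives a non-zero $G_n$-invariant functional on $\pi\otimes\sigma^\vee$. Twisting by $\iota$, we get one on $\sigma\otimes\pi^\vee$. Fix a segment $\Delta$. By Lemmas \ref{L:add} and \ref{L:generic}, there is a character $\xi$ with $e(\xi)<e(\Delta)-1/2$ such that
\[
(\sigma\times\xi)\bowtie\pi^\vee\qquad\text{and}\qquad\sigma\times\xi\simeq L(\mm(\sigma)+\xi).
\]
Adding $\xi$ changes none of the multiplicities in \eqref{E:ineq}. So Proposition \ref{P:FJ} proves Theorem \ref{T:ineq}. Theorem \ref{T:main} follows by Lemma \ref{L:comb}.
\end{proof}

\end{document}
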